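\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Mar}{\mathsf{M}}

\begin{document}

\title[Differential Transcendence of the Mass Gap]
{Differential Transcendence of the Mass Gap of the
Isotropic Classical Heisenberg Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 82B20; Secondary 12H05, 05C31}

\begin{abstract}
The mass gap of a lattice spin model is the rate of exponential decay
of its correlations. We prove that the mass gap of the classical
Heisenberg model on $\Z^d$, $d\geq 2$, with equal couplings and no
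external field, satisfies no algebraic differential equation in the
temperature. The same holds for the $O(n)$ model with any odd
$n\geq 3$, and for the free energy of these models on the Lieb lattice.
The proof computes the exact power of a large prime in the denominators
of certain high-temperature coefficients.
\end{abstract}

\maketitle

\section{Introduction}

The $O(n)$ model is a system of unit vectors in $\R^n$, one at each
site of a lattice, in which neighbors interact through their inner
product. The case $n=1$ is the Ising model and the case $n=3$ is the
classical Heisenberg model. The model has been solved on $\Z$ for all
$n$ \cite{stanley} and on $\Z^2$ for $n=1$ \cite{onsager}. For the
Heisenberg model on $\Z^2$ long high-temperature series are available
\cite{bc,cprv}, but no formula is known.

A function $a(\beta)$ is \emph{differentially algebraic} if
$F(\beta,a,a',\ldots,a^{(r)})=0$ for some nonzero polynomial $F$, and
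\emph{differentially transcendental} otherwise. It is \emph{D-finite}
if it satisfies a linear differential equation with polynomial
coefficients. Differentially algebraic functions include the D-finite,
elliptic, modular and Painlev\'e functions. They are closed under
algebraic operations, integration and composition. Differential
transcendence therefore rules out any finite formula built from these
ingredients.

It is a long-standing problem to prove that the unsolved lattice models
lie outside these classes. Guttmann and Enting \cite{ge} proposed to give
different couplings to different lattice directions, expand in one of
them, and study the poles in the other. Rechnitzer \cite{rech} made
this rigorous for self-avoiding polygons. The question of differential
algebraicity was raised for the Ising susceptibility in \cite{gjmp}.
Recently Tu \cite{tu} proved that the free energy of the
three-dimensional Ising model is not D-finite for generic anisotropy,
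and Li, Li, Qi and Sun \cite{llqs} proved differential transcendence
for the anisotropic model. Luo and Tian \cite{lt1,lt2} proved it for
the Ising model in a nonzero field.

These proofs use a second parameter, either an anisotropy or a field.
They do not apply to a model with equal couplings and no field, whose
only parameter is the temperature. For the isotropic three-dimensional
Ising model, it is shown in \cite{llqs} that the partition function per
site is not D-finite and that the free energy and its first two
derivatives are algebraically independent. This does not exclude
equations of higher order.

In this article we exclude equations of every order for the mass gap of
the isotropic $O(n)$ model on $\Z^d$, for all odd $n\geq3$ and all
$d\geq2$. We do the same for the free energy on the Lieb lattice
(theorem \ref{main}). We know of no earlier result on differential
transcendence for these models. We do not settle the case of even $n$,
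nor that of the free energy on $\Z^d$ itself (remark \ref{limits}).

In our proof a large prime $p$ takes the place of the second parameter.
We locate the first coefficient of the series whose denominator is
divisible by $p^{j-1}$. If the series were differentially algebraic,
a recursion of Hurwitz \cite{hurwitz} would force the index of this
coefficient to be a root modulo $p$ of one fixed polynomial, for every
$j$. We show that infinitely many roots would be needed. The use of
denominators as an obstruction goes back to Hurwitz; see \cite{kr} for
a modern account and \cite{lt2} for an application to the Ising model.
The main difficulty is to exclude cancellation among the graphs that
contribute to a coefficient. We show that only a straight ladder
contributes modulo $p$, and we evaluate it with a theorem of Panzer and
Yeats \cite{py} on the Martin invariant.

Section \ref{model} contains the definitions and section \ref{results}
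the main results. In section \ref{graphs} we estimate the denominator
of a single graph. The three propositions behind the theorem are proved
in sections \ref{pfA}, \ref{pfB} and \ref{pfC}. An analytic lemma is
proved in the appendix.

\section{The $O(n)$ Model}\label{model}

In this section we define the mass gap and the free energy, and fix our
notation for denominators. Except in subsection \ref{examples}, $n\geq3$
is odd and $d\geq2$.

\subsection{Partition Function}

Let $\Lambda$ be a finite simple graph. We call its edges \emph{bonds}.
Each vertex $x$ carries a spin $\sigma_x$ in the unit sphere of $\R^n$,
and $\int$ denotes integration over the spins with respect to the
uniform probability measure. We set
\[
Z_\Lambda=\int e^{\beta H},\qquad
C_\Lambda(x,y)=\frac1{Z_\Lambda}\int(\sigma_x\cdot\sigma_y)\,e^{\beta H},
\qquad H=\sum_{\text{bonds }xy}\sigma_x\cdot\sigma_y .
\]
We use the following standard consequence of the cluster expansion
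\cite{kp}. There is a disc $|\beta|\leq\rho$ on which $Z_\Lambda\neq0$
and on which $C_\Lambda(x,y)$ and $|\Lambda|^{-1}\log Z_\Lambda$ are
bounded, uniformly in $x,y$ and in all $\Lambda$ of maximal degree at
most $2d$.

The Taylor coefficients of these functions are sums of cumulants, and
so they are local. Hence, as a box $\Lambda$ increases to $\Z^d$,
$C_\Lambda(x,y)$ tends to a function $C(x,y)$ holomorphic in
$|\beta|<\rho$, and each Taylor coefficient is eventually constant.
Moreover $C(x,y)=O(\beta^{|x-y|_1})$.

\subsection{Mass Gap and Free Energy}

The $i$-th \emph{layer} of $\Z^d$ is the set of points with first
coordinate $i$.

\begin{definition}
The \emph{mass gap}, or inverse correlation length, is
\[
m(\beta)=-\lim_{L\to\infty}\frac1L\log g(L),\qquad
g(L)=\sum_{z:\,z_1=L}C(0,z).
\]
\end{definition}

\begin{lemma}\label{oz}
There is a convergent series $Y\in1+\beta\Q[[\beta]]$ such that
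$e^{-m(\beta)}=\beta Y(\beta)/n$ for small $\beta>0$. For each $N$ and
all sufficiently large $L$,
\[
Y\equiv\frac{n\,g(L+1)}{\beta\,g(L)}\pmod{\beta^{N+1}}.
\]
\end{lemma}

This belongs to Ornstein--Zernike theory (cf.\ \cite{pl}). A proof is
given in appendix \ref{app}.

The \emph{Lieb lattice} is obtained from $\Z^d$ by placing a new vertex
at the midpoint of every bond. Let $\Lambda_R$ be its quotient by
$R\Z^d$.

\begin{definition}
The \emph{free energy} on the Lieb lattice is
$f(\beta)=\lim_{R\to\infty}R^{-d}\log Z_{\Lambda_R}$.
\end{definition}

By locality, $f\equiv R^{-d}\log Z_{\Lambda_R}$ modulo $\beta^{N+1}$ for
all sufficiently large $R$.

\subsection{Examples}\label{examples}

For $d=1$ the function $y=e^{-m}$ is the ratio of Bessel functions
$I_{n/2}(\beta)/I_{n/2-1}(\beta)$ \cite{stanley}. It satisfies
$y'=1-y^2-(n-1)y/\beta$.

For $n=1$ and $d=2$ one has $e^{-m}=e^{2\beta}\tanh\beta$ at high
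temperature \cite{onsager}. In this case the free energy on the Lieb
lattice reduces to Onsager's by an elementary substitution
\cite{fisher}. All these functions are differentially algebraic.

\subsection{Admissible Series}\label{adm}

Throughout, $p>n$ is a prime, $v$ is the $p$-adic valuation, and
\[
k=\frac{p-n+2}{2}.
\]
Thus $k$ is an integer, $n+2k-2=p$ and $2k<p$. A rational number is
called \emph{integral} if its valuation is nonnegative.

Let $j\geq3$ and $\nu\geq1$ be integers with $k>j+1$ and $\nu\leq jk$.
Then
\begin{equation}\label{range}
\nu<(j+1)(k-1).
\end{equation}

\begin{definition}
A series $a=\sum_Na_N\beta^N\in\Q[[\beta]]$ is
\emph{$(p,j,\nu)$-admissible} if the following hold.
\begin{enumerate}
\item[(A1)] If $N\leq\nu$ and $v(a_N)=-s<0$, then $N\geq(s+1)(k-1)$.
\item[(A2)] If $N<\nu$, then $v(a_N)\geq-(j-2)$.
\end{enumerate}
Its \emph{residue} $\res(a)$ is the class of $p^{j-1}a_\nu$ modulo $p$.
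\end{definition}

The residue is well defined by (A1) and \eqref{range}. When it is
nonzero, $a_\nu$ is the first coefficient with $p^{j-1}$ in its
denominator.

\section{Main Results}\label{results}

The first proposition is a necessary condition for differential
algebraicity.

\begin{prop}\label{criterion}
Let $a\in\Q[[\beta]]$ be differentially algebraic. There is a nonzero
polynomial $P\in\Z[X]$ with the following property. For each $j\geq3$
and all sufficiently large $p$, if $a$ is $(p,j,\nu)$-admissible with
nonzero residue, then $p$ divides $P(\nu)$.
\end{prop}

The other two describe the denominators in the $O(n)$ model.

\begin{prop}\label{mass}
Let $\ell\geq3$. For all sufficiently large $p$, the series $Y$ is
$(p,2\ell,\ell(2k-1))$-admissible with nonzero residue.
\end{prop}

\begin{prop}\label{free}
Let $\ell\geq2$. For all sufficiently large $p$, the series $\beta f'$
is $(p,4\ell,4\ell k)$-admissible with nonzero residue.
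\end{prop}

Together they give

\begin{theorem}\label{main}
Let $n\geq3$ be odd and let $d\geq2$. The mass gap $m(\beta)$ of the
$O(n)$ model on $\Z^d$ and the free energy $f(\beta)$ of the $O(n)$
model on the $d$-dimensional Lieb lattice are differentially
transcendental.
\end{theorem}

Here $m$ and $f$ are regarded as analytic functions of small $\beta>0$.
The conclusion then holds for all their analytic continuations.

\begin{proof}
If $m$ is differentially algebraic, so is $Y=ne^{-m}/\beta$. Let $P$ be
its polynomial from proposition \ref{criterion}. We have
$\ell(2k-1)\equiv-\ell(n-1)$ modulo $p$. By proposition \ref{mass}, the
integer $P(-\ell(n-1))$ is divisible by every large prime, so it is
zero. This holds for all $\ell\geq3$, which contradicts $P\neq0$.

For $f$ we argue in the same way, using proposition \ref{free} and
$4\ell k\equiv-2\ell(n-2)$ modulo $p$.
\end{proof}

\section{Graphs and Their Denominators}\label{graphs}

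In this section we prove three lemmas on the terms of the
high-temperature expansion. The first bounds the denominator of a graph.
The second improves the bound for a graph with a bottleneck. The third
computes the leading term for a regular graph.

\subsection{Amplitude of a Graph}

From now on a \emph{graph} $G$ is a finite multigraph without loops. Let
$\mu_{xy}$ be the number of edges joining $x$ and $y$. We set
\[
I(G)=\int\prod_{\{x,y\}}(\sigma_x\cdot\sigma_y)^{\mu_{xy}},\qquad
G!=\prod_{\{x,y\}}\mu_{xy}!,\qquad W(G)=\frac{I(G)}{G!}.
\]
We have $I(G)=0$ if some degree is odd, and we discard such graphs. We
write the degree of $x$ as $2K_x$ and put
\[
r_x=\lfloor K_x/k\rfloor,\qquad \omega(G)=\sum_xr_x .
\]
A vertex is \emph{heavy} if $K_x\geq k$, and \emph{light} if $0<K_x<k$.
Isolated vertices are ignored.

\begin{lemma}\label{bound}
Let $\omega=\omega(G)<p$.
\begin{enumerate}
\item $v(W(G))\geq-\max(\omega-1,0)$.
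\item If $\omega\geq3$ and $r_y\geq2$ for some $y$, then
$v(W(G))\geq-(\omega-2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\alpha=n/2$ and $(\alpha)_K=\alpha(\alpha+1)\cdots(\alpha+K-1)$.
Let $J(G)$ be the integral $I(G)$ with the spins replaced by independent
standard Gaussian vectors. Polar coordinates give
\begin{equation}\label{polar}
I(G)=J(G)\Big/\prod_y2^{K_y}(\alpha)_{K_y}.
\end{equation}
Let $B=(b_{xy})$ be a symmetric matrix of variables with zero diagonal.
Summing over the graphs on a fixed vertex set, we get the Gaussian
integral
\[
\sum_G\frac{J(G)}{G!}\prod b_{xy}^{\mu_{xy}}=\det(1-B)^{-\alpha}.
\]
Fix a vertex $x$ and write $\det(1-B)=D_0-D_1$, where $D_0$ does not
involve the variables in row $x$ and $D_1$ is homogeneous quadratic in
them. Both have integer coefficients and $D_0$ has constant term $1$.
The part of $\det(1-B)^{-\alpha}$ of degree $2K$ in row $x$ is
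\[
\frac{(\alpha)_K}{K!}\,D_1^K\,D_0^{-\alpha-K},
\]
and the last factor has coefficients in $\Z[1/2]$. With \eqref{polar}
this gives
\[
-v(W(G))\leq v(K_x!)+\sum_{y\neq x}v\big((\alpha)_{K_y}\big).
\]

Suppose that $r=\lfloor K/k\rfloor<p$. Then $K<(r+1)p/2$, so
$v(K!)\leq\lfloor r/2\rfloor$. The number $2^K(\alpha)_K$ is a product
of distinct odd integers not exceeding $p+2(K-k)<(r+1)p$, so
$v((\alpha)_K)\leq\lceil r/2\rceil$. Therefore, for every $x$,
\[
-v(W(G))\leq\lfloor r_x/2\rfloor+\sum_{y\neq x}\lceil r_y/2\rceil .
\]
For (1), take $x$ heavy if there is a heavy vertex. For (2), note that
$\lceil r_y/2\rceil\leq r_y-1$, and take for $x$ a heavy vertex other
than $y$. If there is none, take $x=y$ and use
$\lfloor\omega/2\rfloor\leq\omega-2$.
\end{proof}

\subsection{Bottlenecks}

\begin{lemma}\label{cut}
Let $c\geq1$ and let $p$ be sufficiently large in terms of $n$ and $c$.
Suppose that $\omega(G)<p$ and that the vertex set of $G$ is a disjoint
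union $A\sqcup\{x\}\sqcup B$ such that
\begin{enumerate}
\item at most $c$ edges join $A$ to $B$;
\item $k\leq K_x\leq k+c$, and at most $k+c$ edges join $x$ to $A$;
\item $A$ contains a heavy vertex.
\end{enumerate}
Then $v(W(G))\geq-(\omega(G)-2)$.
\end{lemma}

\begin{proof}
We assume $k>2c$. Let $a_1b_1,\ldots,a_tb_t$ be the edges from $A$ to
$B$, so that $t\leq c$. By rotation invariance we may fix $\sigma_x$ to
be the first basis vector $e$ of $\R^n$. Let $G_A$ be the graph induced
on $A\cup\{x\}$. Multiply its integrand by
$\sigma_{a_1}\otimes\cdots\otimes\sigma_{a_t}$ and integrate over the
spins in $A$. This gives a tensor $T_A\in(\R^n)^{\otimes t}$. Define
$G_B$ and $T_B$ in the same way. Then $I(G)=\langle T_A,T_B\rangle$,
and both tensors are invariant under the stabilizer $O(n-1)$ of $e$.

By the first fundamental theorem of invariant theory \cite{weyl}, the
invariants are spanned by tensors $\tau_\pi$ indexed by the partial
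pairings $\pi$ of $\{1,\ldots,t\}$. Here $\tau_\pi$ has the identity
tensor in each pair of positions and $e$ in each unpaired position.
Choose a basis among them. Its Gram matrix is a nonsingular integer
matrix depending only on $n$ and $t$, so its inverse is integral for
large $p$. Hence $I(G)$ is an integral linear combination of the products
\[
\langle T_A,\tau_\pi\rangle\langle T_B,\tau_{\pi'}\rangle
=I(G_{A,\pi})\,I(G_{B,\pi'}).
\]
The graph $G_{A,\pi}$ is obtained from $G_A$ by adding an edge
$a_ia_{i'}$ for each pair $\{i,i'\}$ of $\pi$ and an edge $a_ix$ for each
unpaired $i$. Loops are omitted, since $\sigma\cdot\sigma=1$. The graph
$G_{B,\pi'}$ is defined likewise.

Let $\omega_A$ and $\omega_B$ be the sums of $r_y$ over $A$ and over $B$.
Then $\omega_A\geq1$ and $\omega(G)=\omega_A+\omega_B+1$. No degree in
$A$ or $B$ has increased. The degree of $x$ is at most $k+2c<2k$ in
$G_{A,\pi}$ and at most $2k+3c<4k$ in $G_{B,\pi'}$. Thus
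$\omega(G_{A,\pi})\leq\omega_A$ and $\omega(G_{B,\pi'})\leq\omega_B+1$.
Lemma \ref{bound} gives
\[
v(W(G_{A,\pi}))+v(W(G_{B,\pi'}))\geq-(\omega_A-1)-\omega_B
=-(\omega(G)-2).
\]
Finally $v(G!)=v(G_A!)+v(G_B!)\leq v(G_{A,\pi}!)+v(G_{B,\pi'}!)$,
because $t<p$. The lemma follows.
\end{proof}

\subsection{Regular Graphs}

Let $G$ be $2k$-regular with at least three vertices. For a vertex $x$
and a pairing $\tau$ of the $2k$ edges at $x$, let $G_\tau$ be obtained
by deleting $x$ and joining the paired edges. Loops may arise. The
\emph{Martin invariant} \cite[definition 1.1]{py} is given by
$\Mar(G)=1$ if $G$ has three vertices, and by
$\Mar(G)=\sum_\tau\Mar(G_\tau)$ otherwise, where terms with a loop count
as zero. It does not depend on the choice of $x$.

\begin{theorem}[{Panzer--Yeats \cite[theorem 1.3]{py}}]\label{PY}
For every vertex $x$, $\Mar(G)$ is the number of unordered partitions of
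the edge set of $G\setminus x$ into $k$ spanning trees.
\end{theorem}

Suppose that $\Mar(G)\neq0$, and let $U$ be a nonempty proper set of
vertices. Taking $x\notin U$, we see that $U$ spans at most $k(|U|-1)$
edges. Hence (cf.\ \cite[theorem 1.2]{py})
\begin{equation}\label{edgecut}
\text{at least $2k$ edges leave $U$.}
\end{equation}

We put $\Pi=n(n+2)\cdots(n+2k-2)$. Note that $v(\Pi)=1$.

\begin{lemma}\label{regular}
Let $G$ be $2k$-regular with $j$ vertices, $3\leq j<p$. Then $G!$ is
prime to $p$ and
\[
\Pi^{j-1}I(G)\equiv(2k-1)!!\;k!\;\Mar(G)\pmod p.
\]
\end{lemma}

\begin{proof}
The first assertion holds because $\mu_{xy}\leq2k<p$. Integrating over
one spin gives $\Pi\,I(G)=\sum_\tau I(G_\tau)$. If $G_\tau$ has loops,
we may delete them, and the resulting graph has $\omega\leq j-2$. Then
$\Pi^{j-2}I(G_\tau)\equiv0$ by lemma \ref{bound}. So $\Pi^{j-1}I(G)$
satisfies the recursion for $\Mar$ modulo $p$, and it remains to treat
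$j=3$.

In that case all three multiplicities equal $k$. Exactly $k!$ pairings
create no loop. Each of them gives two vertices joined by $2k$ edges,
for which $I=(2k-1)!!/\Pi$.
\end{proof}

\section{Proof of Proposition \ref{criterion}}\label{pfA}

\subsection{Products of Coefficients}

Consider a product of coefficients of $(p,j,\nu)$-admissible series,
with indices $N_1,\ldots,N_t\leq\nu$. Suppose that it has valuation
$-s<0$ and that $r$ of its factors are not integral. By (A1),
\begin{equation}\label{product}
N_1+\cdots+N_t\geq(s+r)(k-1).
\end{equation}

\begin{lemma}\label{monomial}
If all $N_i<\nu$ and $\sum N_i<(j+1)(k-1)$, then the product has
valuation at least $-(j-2)$.
\end{lemma}

\begin{proof}
Use (A2) if $r\leq1$ and \eqref{product} if $r\geq2$.
\end{proof}

The following consequence is needed in sections \ref{pfB} and \ref{pfC}.

\begin{lemma}\label{quotient}
If $a$ and $b$ are $(p,j,\nu)$-admissible and $b_0=1$, then so is $a/b$,
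and $\res(a/b)=\res(a)-a_0\res(b)$.
\end{lemma}

\begin{proof}
The coefficient of $\beta^N$ in $a/b$ is an integer combination of
products of coefficients whose indices add up to $N$. So (A1) follows
from \eqref{product}. By \eqref{range}, lemma \ref{monomial} applies to
all these products when $N<\nu$, and to all except $a_\nu$ and
$-a_0b_\nu$ when $N=\nu$.
\end{proof}

\subsection{Hurwitz's Recursion}

Let $a\in\Q[[\beta]]$ be differentially algebraic and put
$\theta=\beta\,d/d\beta$. For a polynomial $F(\beta,X_0,\ldots,X_r)$ we
write $F[a]=F(\beta,a,\theta a,\ldots,\theta^ra)$. The condition
$F[a]=0$ is a system of linear equations over $\Q$ for the coefficients
of $F$. Hence it has a nonzero solution with integer coefficients. We
choose one of least total degree in $X_0,\ldots,X_r$.

By minimality the series $F_i=(\partial F/\partial X_i)[a]$ are not all
zero. Let $h$ be the least of their orders in $\beta$, let $c_i$ be the
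coefficient of $\beta^h$ in $F_i$, and put $P_0(X)=\sum_ic_iX^i\neq0$.
For $\nu>h$ let $\bar a=\sum_{N<\nu}a_N\beta^N$. Taylor's formula gives
\[
F[\bar a]=-\sum_iF_i\,\theta^i(a-\bar a)+O(\beta^{2\nu})
=-P_0(\nu)\,a_\nu\,\beta^{\nu+h}+O(\beta^{\nu+h+1}).
\]
So $P_0(\nu)a_\nu$ is an integer combination of products
$a_{N_1}\cdots a_{N_t}$ with all $N_i<\nu$ and $\sum N_i\leq\nu+h$. This
is the recursion of \cite{hurwitz}.

Now let $k>j+1+h$, and let $a$ be $(p,j,\nu)$-admissible with nonzero
residue. Then $\nu\geq j(k-1)>h$ by (A1), and $\nu+h<(j+1)(k-1)$. Lemma
\ref{monomial} gives $v(P_0(\nu)a_\nu)\geq-(j-2)$. Since
$v(a_\nu)=-(j-1)$, we obtain $v(P_0(\nu))\geq1$. Clearing the
denominators of $P_0$ gives $P$, and proposition \ref{criterion} is
proved.

\section{Proof of Proposition \ref{mass}}\label{pfB}

In this section $\ell\geq3$, $j=2\ell$ and $\nu=jk-\ell$. The prime $p$
is large in terms of $n$, $d$ and $\ell$.

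\subsection{Outline of Proof}

For $L\geq\ell$ and a large box $\Lambda\subset\Z^d$ we set
\[
A_L=\Big(\frac n\beta\Big)^L
\sum_{z\in\Lambda:\,z_1=L}\int(\sigma_0\cdot\sigma_z)\,e^{\beta H}.
\]
The coefficient of $\beta^N$ in $A_L$ is $n^L\sum_GW(G)$. Here $G$ runs
over the graphs that consist of one \emph{source edge}, from the origin
to a point $z$ of layer $L$, and of $N+L$ edges lying on bonds of
$\Lambda$. For $N=0$ only the straight path occurs, so
$A_L\in1+\beta\Q[[\beta]]$. We will prove

\begin{lemma}\label{AL}
The series $A_L$ is $(p,j,\nu)$-admissible, and
$\res(A_L)=(L-\ell+2)u$ with $u\neq0$ independent of $L$ and $\Lambda$.
\end{lemma}

By lemma \ref{oz} we have $Y\equiv A_{L+1}/A_L$ modulo $\beta^{\nu+1}$
if first $L$ and then $\Lambda$ are taken large. By lemmas
\ref{quotient} and \ref{AL}, $Y$ is then admissible with residue $u$.
This is proposition \ref{mass}.

We prove lemma \ref{AL} in four steps. We bound $N$ from below layer by
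layer, exclude layers with a single heavy vertex, show that only ladders
remain, and evaluate the ladder.

\subsection{Counting by Layers}

Let $G$ be one of the above graphs, with $N\leq\nu$. All degrees are
even, so for $0\leq i<L$ an odd number of lattice edges join layers $i$
and $i+1$.

Let $K^{(i)}$ and $\omega_i$ be the sums of $K_x$ and of $r_x$ over
layer $i$. Put $E_i=K^{(i)}-1$ for $0\leq i\leq L$ and $E_i=K^{(i)}$
otherwise. Since $G$ has $N+L+1$ edges, $N=\sum_iE_i$. Every layer from
$0$ to $L$ meets $G$, so the numbers
\[
\delta_i=E_i-\max(k\omega_i-1,0)
\]
are nonnegative. Call a layer \emph{heavy} if $\omega_i\geq1$, and let
$q\leq\omega(G)$ be the number of heavy layers. Then
\begin{equation}\label{count}
N=k\,\omega(G)-q+\sum_i\delta_i\geq(k-1)\,\omega(G).
\end{equation}
By \eqref{range} we get $\omega(G)\leq j$. Lemma \ref{bound}(1) and
\eqref{count} now give (A1) for $A_L$.

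We call $G$ \emph{leading} if $v(W(G))\leq-(j-1)$. Only leading graphs
matter for (A2) and for the residue. By lemma \ref{bound}, a leading
graph has $\omega(G)=j$ and exactly $j$ heavy vertices. By
\eqref{count},
\begin{equation}\label{slack}
\sum_i\delta_i=(q-\ell)-(\nu-N).
\end{equation}
In particular $\delta_i\leq\ell$, and so $K^{(i)}\leq k\omega_i+j$ for
every $i$. Thus in a leading graph every heavy vertex has $K_x\leq k+j$,
and the light vertices of any one layer have total degree at most $2j$.

\subsection{Layers with One Heavy Vertex}

\begin{lemma}\label{two}
In a leading graph, every heavy layer contains at least two heavy
vertices.
\end{lemma}

\begin{proof}
Suppose that $x$ is the only heavy vertex of layer $i$. Let $V_-$ and
$V_+$ be the sets of vertices in the layers before and after it. We will
check the hypotheses of lemma \ref{cut} with $c=6j+1$. That lemma then
shows that $G$ is not leading.

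Suppose first that both $V_-$ and $V_+$ contain heavy vertices. One of
the two sets is joined to $x$ by at most $K_x\leq k+j$ edges. Let $A$ be
this set and let $B$ consist of all other vertices except $x$. An edge
from $A$ to $B$ is either the source edge or ends at a light vertex of
layer $i$. There are at most $2j+1$ such edges, so the hypotheses hold.

Suppose next that $V_-$ contains no heavy vertex; the case of $V_+$ is
symmetric. Let $x'$ be the lattice neighbor of $x$ in layer $i+1$. An
edge at $x$ that does not end at $x'$ is either the source edge or ends
at a light vertex of layer $i$ or $i-1$. There are at most $4j+1$ such
edges. Hence $\mu_{xx'}\geq2k-4j-1>2j$, and $x'$ is heavy. At most
$2(k+j)-\mu_{xx'}\leq6j+1$ edges at $x'$ avoid $x$. We take $x'$ as the
distinguished vertex, $B=\{x\}$, and $A$ equal to the set of remaining
vertices. The set $A$ contains a heavy vertex because $j>2$, so again
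the hypotheses hold.
\end{proof}

Lemma \ref{two} gives $q\leq\ell$. By \eqref{slack} a leading graph
therefore has $q=\ell$, $N=\nu$ and all $\delta_i=0$. This proves (A2)
for $A_L$.

\subsection{Shape of the Leading Graphs}

The vanishing of the $\delta_i$ means the following. The graph $G$ lies
in the layers $0,\ldots,L$. Each of the $\ell$ heavy layers contains
exactly two of its vertices, both of degree $2k$. Each of the other
$L+1-\ell$ layers contains exactly one, of degree $2$.

Consecutive layers are joined by an odd number of edges, so the light
vertices form straight paths parallel to the first axis. We integrate
them out by $\int(\sigma\cdot a)(\sigma\cdot b)=(a\cdot b)/n$. This gives
\begin{equation}\label{reduce}
I(G)=n^{-(L+1-\ell)}I(G'),
\end{equation}
where $G'$ is a $2k$-regular graph on the $j$ heavy vertices. The path
through the source edge becomes a \emph{closing edge} from the first
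heavy layer to the last. Since $G$ is leading, $\Mar(G')\neq0$ by lemma
\ref{regular}. So \eqref{edgecut} holds for $G'$. We apply it three
times.

First, the heavy layers are consecutive. Otherwise only two edges of
$G'$ would leave the set of vertices before a gap.

Second, two consecutive heavy layers $i$ and $i+1$ are joined along two
bonds. Suppose that only one bond $xx'$ is used, with $x$ in layer $i$.
Let $U$ be the set of heavy vertices in the layers up to $i$. Then
$\mu_{xx'}+1$ edges leave $U$, and at most $2k-\mu_{xx'}+1$ edges leave
the nonempty set $U\setminus\{x\}$. These numbers cannot both be at
least $2k$. It follows that the heavy vertices form two rows parallel to
the first axis.

Third, the two rows are adjacent in $\Z^d$. Otherwise no edge except the
closing edge could leave a row.

Hence the heavy vertices form a straight $2\times\ell$ ladder. The
closing edge starts at the vertex of the first heavy layer that lies on
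the first axis. The ladder is bipartite with $\ell$ vertices of each
color and $G'$ is regular, so the ends of the closing edge have opposite
colors. This determines its other end, and with it the point $z$.

There are $L-\ell+2$ choices for the first heavy layer and $2(d-1)$
choices for the second row. For each of them, every $2k$-regular $G'$
consisting of ladder edges and the closing edge comes from exactly one
$G$. Since $\ell\geq3$, the closing edge is not parallel to a ladder
edge, so $G!=G'!$. By \eqref{reduce} and lemma \ref{regular},
\begin{equation}\label{resAL}
\res(A_L)=(L-\ell+2)\cdot2(d-1)\,n^{\ell-1}
\Big(\frac p\Pi\Big)^{j-1}(2k-1)!!\;S,
\qquad S=\sum_{G'}\frac{k!\,\Mar(G')}{G'!},
\end{equation}
where the sum is over the graphs $G'$ on one fixed ladder.

\subsection{Evaluation of the Ladder}

\begin{lemma}\label{ladder}
$\displaystyle S=\frac{k^{\ell-2}}{k!\,(k-1)!}$.
\end{lemma}

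\begin{proof}
Let $b_i$ and $w_i$ be the black and the white vertex of the $i$-th
rung. Then $w_i$ is adjacent to those of $b_{i-1},b_i,b_{i+1}$ that
exist. We choose the colors so that the closing edge is $b_1w_\ell$.

We apply theorem \ref{PY} at $w_\ell$. The number $k!\,\Mar(G')$ counts
ordered partitions of $G'\setminus w_\ell$ into spanning trees. Division
by $(G'\setminus w_\ell)!$ forgets the labels of parallel edges. So $S$
counts $k$-tuples of spanning trees of the ladder with $w_\ell$ removed,
subject to the condition that their union extends to one of the graphs
$G'$. Each tuple has weight
$1/(\mu_{w_\ell b_\ell}!\,\mu_{w_\ell b_{\ell-1}}!)$. The union must
have degree $2k$ at $w_1,\ldots,w_{\ell-1}$ and at
$b_2,\ldots,b_{\ell-2}$, and degree $2k-1$ at $b_1$.

For $i<\ell$, the edges meeting $w_1,\ldots,w_i$ lie on the $2i+1$
vertices $w_1,\ldots,w_i$, $b_1,\ldots,b_{i+1}$. A tree has at most $2i$
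of these edges, while the union has $2ki$. So each tree of the tuple
restricts to a spanning tree on these vertices, for every $i$. It
therefore consists of $w_1b_1$, all the edges $w_ib_{i+1}$, and exactly
one of $w_ib_{i-1}$ and $w_ib_i$ for each $2\leq i\leq\ell-1$.
Conversely, every such choice is a spanning tree.

Let $t_i$ be the number of trees in the tuple that contain $w_ib_{i-1}$.
The degree of $b_1$ in the union is $k+t_2$, and that of $b_i$ is
$2k-t_i+t_{i+1}$ for $2\leq i\leq\ell-2$. So the conditions at the black
vertices say that $t_i=k-1$ for all $i$. There are $k^{\ell-2}$ such
tuples. In each of them $b_\ell$ has degree $k$ and $b_{\ell-1}$ has
degree $k+1$. Thus the union extends uniquely, with
$\mu_{w_\ell b_\ell}=k$ and $\mu_{w_\ell b_{\ell-1}}=k-1$.
\end{proof}

Since $2k<p$ and $p$ is large, every factor in \eqref{resAL} other than
$L-\ell+2$ is a $p$-adic unit. This proves lemma \ref{AL} and completes
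the proof of proposition \ref{mass}.

\section{Proof of Proposition \ref{free}}\label{pfC}

Let $j=4\ell$ and $\nu=jk$. Take $R$ large and prime to $p$, and put
$Z=Z_{\Lambda_R}$. The coefficient of $\beta^N$ in $Z$ is the sum of
$W(G)$ over the graphs with $N$ edges lying on bonds of $\Lambda_R$. For
such a graph $N=\sum_xK_x\geq k\,\omega(G)$. By lemma \ref{bound}, $Z$
is $(p,j,\nu)$-admissible, and only $2k$-regular graphs with $j$
vertices contribute to its residue. By lemma \ref{regular},
\begin{equation}\label{resZ}
\res(Z)=\Big(\frac p\Pi\Big)^{j-1}(2k-1)!!\sum_G\frac{k!\,\Mar(G)}{G!},
\end{equation}
the sum being over these graphs.

Let $\Mar(G)\neq0$. By \eqref{edgecut}, $G$ is connected. Every vertex
has at least two distinct neighbors, since otherwise it would form a
component together with its only neighbor. As $G$ is regular and
bipartite, exactly $j/2$ of its vertices are midpoints. Every bond
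contains one midpoint and every midpoint lies on two bonds, so $G$ uses
exactly $j$ bonds. A connected simple graph with $j$ vertices, $j$ edges
and no leaf is a cycle.

Deleting a vertex from the cycle leaves a path. By theorem \ref{PY} and
regularity, all multiplicities equal $k$, and then
$k!\,\Mar(G)/G!=1/k!^2$. Let $c_\ell>0$ be the number of self-avoiding
polygons in $\Z^d$ with $2\ell$ bonds, up to translation. The sum in
\eqref{resZ} equals $R^dc_\ell/k!^2$. Hence $\res(Z)\neq0$ once
$p>c_\ell$.

Finally, $\beta f'\equiv R^{-d}\beta Z'/Z$ modulo $\beta^{\nu+1}$. By
lemma \ref{quotient} this series is admissible with residue
$R^{-d}\nu\res(Z)$. The residue is nonzero because $j,k<p$. This proves
proposition \ref{free}.

\begin{remark}\label{limits}
Formula \eqref{resZ} holds on $\Z^d$ as well. To prove that the free
energy on $\Z^d$ is differentially transcendental, it would be enough to
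find infinitely many $j$ for each of which the sum, taken up to
translation, is nonzero modulo infinitely many $p$. Graphs other than
cycles then contribute, and we have not been able to exclude
cancellation among them.

For even $n$ the first $K$ with $p\mid n+2K-2$ is close to $p$, not to
$p/2$. The inequality $2k<p$, on which section \ref{graphs} rests, then
fails.
\end{remark}

\appendix
\section{Proof of Lemma \ref{oz}}\label{app}

We use the classical method of decoupling along hyperplanes
(cf.\ \cite{pl}).

\subsection{The Inverse Kernel}

In a box $\Lambda$, give the bonds between layers $i$ and $i+1$ their own
coupling $\beta_i$, for each $i$. Regard $C_\Lambda$ as a matrix of
formal power series. Its constant term is the identity. Fix $i$, let
$T$ be the adjacency matrix of these bonds, and let $C^0$ be the value
of $C_\Lambda$ at $\beta_i=0$. At $\beta_i=0$ the two sides are
independent and separately $O(n)$-invariant. So $C^0$ is block diagonal
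and
\[
C_\Lambda=C^0+\frac{\beta_i}{n}C^0TC^0+O(\beta_i^2),\qquad
C_\Lambda^{-1}=(C^0)^{-1}-\frac{\beta_i}{n}T+O(\beta_i^2).
\]
If $|x_1-y_1|=L\geq2$, it follows that $C_\Lambda^{-1}(x,y)$ is
divisible by $\beta_i^2$ for each of the $L$ couplings between $x$ and
$y$. With all couplings equal to $\beta$, it is $O(\beta^{2L})$.

By the Schwarz lemma, $\sum_{z\neq0}|C(0,z)|\leq1/2$ on some disc
$|\beta|\leq\rho_1$. There $C^{-1}=\sum_r(1-C)^r$ converges, and each of
its Taylor coefficients agrees with that of $C_\Lambda^{-1}$ for large
$\Lambda$. Put $\gamma(L)=\sum_{z_1=L}C^{-1}(0,z)$ for $L\in\Z$. Then
$\sum_L|\gamma(L)|\leq2$, and $\sum_L\gamma(L)w^L$ is the reciprocal of
$\sum_Lg(L)w^L$ on $|w|=1$. Using the Schwarz lemma again, we obtain
\begin{gather*}
\gamma(0)=1+O(\beta),\qquad \gamma(\pm1)=-\beta/n+O(\beta^2),\\
|\gamma(L)|\leq2\,(|\beta|/\rho_1)^{2|L|}\qquad(|L|\geq2).
\end{gather*}

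\subsection{The Pole}

Put $\Phi(\beta,\zeta)=\sum_L\gamma(L)(n\zeta/\beta)^L$. By these
estimates, $\Phi=1-\zeta+O(\beta)$ uniformly for
$|\beta|/n\leq|\zeta|\leq3$. Moreover $\Phi$ is holomorphic at
$\beta=0$, and each of its Taylor coefficients in $\beta$ is a Laurent
polynomial in $\zeta$. For small $\beta$ it has exactly one zero
$\zeta_0=1+O(\beta)$ in this annulus, and the zero is simple. We set
$Y=1/\zeta_0$.

We write $g(L)$ as a Fourier integral and move the contour from
$|\zeta|=|\beta|/n$ to $|\zeta|=2$. This gives
\[
\Big(\frac n\beta\Big)^Lg(L)=c(\beta)\,Y^L
+\frac1{2\pi i}\oint_{|\zeta|=2}
\frac{d\zeta}{\zeta^{L+1}\,\Phi(\beta,\zeta)},
\]
where $c$ is holomorphic and $c(0)=1$. The last term is $O(2^{-L})$, so
$e^{-m}=\beta Y/n$ for small $\beta>0$.

Each Taylor coefficient of $1/\Phi$ in $\beta$ is a rational function of
$\zeta$ with finite poles only at $0$ and $1$. Its contribution to the
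integral vanishes for large $L$, as one sees by enlarging the contour.
Therefore $(n/\beta)^Lg(L)\equiv cY^L$ modulo $\beta^{N+1}$ for large
$L$. Dividing two consecutive congruences gives the congruence in the
lemma, and shows that $Y$ has rational coefficients. This proves lemma
\ref{oz}.

\end{document}
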